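\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\relu}{\operatorname{relu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bt}{\overline{\theta}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\title{The Exact Landscape Threshold for Phase Retrieval\\ Under a Generative Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Phase retrieval under a generative prior recovers a latent code $x_0\in\R^k$ from $m$ magnitudes by minimizing a least squares objective over the input of a $d$-layer ReLU network. For Gaussian weights and measurements, the objective is known to have a descent direction away from $x_0$ and a negative multiple of it, once $m$ and the layer widths exceed $k$ by logarithmic factors and a large power of $d$. We locate the transition exactly, including its constant, as $d\to\infty$ and for every $k\ge2$. For hidden layers of width $n\ge kd^4$, it occurs at
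\[
4(k-1)\log d\,\Big(\frac{d^4}{m}+\frac{2d^5}{5n}\Big)=\Psi(\theta)^2,
\]
where $\Psi$ is an explicit function. When the left side is asymptotically smaller, no signal has a spurious critical point within angle $\theta$ of it. When it is asymptotically larger, some signal has a local minimizer at that angle. For one fixed signal the factor $4$ becomes $2$, and we determine the exponent of the number of separated spurious minima. We also treat unequal widths, and give a nonasymptotic guarantee with optimal dependence on depth in both the measurements and the widths.
\end{abstract}

\section{Introduction}

We consider the recovery of $x_0\in\R^k\setminus\{0\}$ from the magnitudes $|AG(x_0)|$, where $A\in\R^{m\times n_d}$ and
\[
G(x)=\relu(W_d\cdots\relu(W_2\relu(W_1x))\cdots),\qquad W_i\in\R^{n_i\times n_{i-1}},\quad n_0=k,
\]
are known. Hand, Leong and Voroninski \cite{HLV} proposed to minimize
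\[
f(x)=\tfrac12\big\||AG(x)|-|AG(x_0)|\big\|^2 .
\]
Their main theorem concerns Gaussian matrices with $m\ge c\,dk\log(n_1\cdots n_d)$ and $n_i\ge c\,n_{i-1}\log n_{i-1}$. It states that with high probability, for every $x_0$, there is a descent direction at each point outside small balls around $x_0$ and a negative multiple $-\rho_dx_0$. The factor $c$ is polynomial in the inverse of an accuracy parameter, which must be $O(d^{-32})$. This leaves open how many measurements and neurons a favorable landscape really needs, and in particular whether $m=O(k)$ suffices at every depth.

\paragraph{Our contribution.} We answer these questions with an exact threshold. Let $g$ be the map by which a wide ReLU layer contracts angles, and let $\Psi(\theta)=\lim_{d\to\infty}d^2(g^{\circ d})'(\theta)$. This function decreases from $\infty$ to $0$ on $(0,\pi)$.

\begin{thm}[Informal]
Let all hidden layers have width $n\ge kd^4$, fix $\theta\in(0,\pi)$, and set
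\[
m_*=\frac{4(k-1)d^4\log d}{\Psi(\theta)^2},\qquad n_*=\frac{8(k-1)d^5\log d}{5\Psi(\theta)^2}.
\]
The following hold with high probability as $d\to\infty$. If $\limsup(m_*/m+n_*/n)<1$, then every $x_0$ is the only nonzero critical point of its objective within angle $\theta$ of $x_0$. If $\liminf(m_*/m+n_*/n)>1$, then for some $x_0$ the objective has a local minimizer at angle $\theta+o(1)$ from $x_0$. For a single fixed signal, both $m_*$ and $n_*$ are halved.
\end{thm}

Thus measurements and neurons draw on one common budget, and a guarantee for all signals costs exactly twice as much as a guarantee for one. The formal statement, Theorem \ref{thm:sharp}, allows unequal widths and also counts the spurious minima. It identifies the smallest radius that the ball around $-\rho_dx_0$ can have. Theorem \ref{thm:finite} gives a sufficient condition at every depth $d\ge2$, without expansivity or logarithms of the widths.

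Unlike \cite{HLV}, we assume that the layers are independent. The exact constant is asymptotic in $d$, and it is not claimed for networks whose fluctuations are dominated by a bottleneck in the first $o(d)$ layers. Our lower bounds concern the objective $f$; other algorithms may need fewer measurements.

\paragraph{Prior methodologies for phase retrieval.} Without a prior, benign landscapes are known for the intensity loss \cite{SQW} and for perturbed amplitude losses \cite{CHLW}. With a sparsity prior, the natural convex relaxation needs a number of measurements essentially quadratic in the sparsity \cite{LV}. Generative priors were introduced to compressed sensing in \cite{Bora}, and their landscape was first analyzed by Hand and Voroninski \cite{HV}.

\paragraph{Related work.} The journal version \cite{HLV2} of \cite{HLV} proves convergence of a subgradient method to $x_0$, and we borrow its idea of a separate argument near $x_0$. Daskalakis, Rohatgi and Zampetakis \cite{DRZ} weakened expansivity to $n_i\ge\mathrm{poly}(d)\,n_{i-1}$. Cocola \cite{Coc} removed it for independent layers, with $m$ and the widths of order $\mathrm{poly}(d)\,k\sum_j\log(en_j/k)$. These are sufficient conditions involving large powers of $d$.

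Several of our tools have precedents. The map $g$ comes from the kernel of Cho and Saul \cite{CS}. Matzberger and Prochno \cite{MP} expand its iterates finely enough to show that distinct input angles are separated on the scale $d^{-2}$. Comparing Jacobians through the few neurons that change state is an idea from \cite{ALS,BGW}, and \cite{BGW} also treats angles by martingale methods. Dirksen et al.\ \cite{Dirksen} showed, by chaining and Sudakov minoration, that Lipschitz constants of random ReLU networks grow like $\sqrt{\log d}$. Our Gaussian comparison adapts the Lindeberg argument for maxima \cite{Cha,CCK}, and the two-level comparison process is a case of Derrida's model \cite{Der}.

\subsection{Notation}

Throughout, $k,d\ge2$, the entries of $W_i$ are $\cN(0,1/n_i)$, those of $A$ are $\cN(0,1/m)$, and all are independent. We write $\hat x=x/\|x\|$, use the spectral norm for matrices, and let $\mathcal B(x,r)$ be a closed ball. Positive constants $c,C$ may change between lines, and $\asymp$ means equality up to such constants. We use $o_P$ and $O_P$ for orders in probability.

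A point $x$ is \emph{critical} if $0$ lies in the Clarke subdifferential of $f$ at $x$. This is the convex hull of the limits of gradients at nearby points, and any null set of points may be ignored \cite[Theorem 2.5.1]{Clarke}. At a noncritical point the shortest subgradient $v$ gives the one-sided derivative $D_{-v}f(x)\le-\|v\|^2<0$. At a local minimizer there is no descent direction.

The sphere $S^{k-1}$ has an $\eta$-net of size $(C/\eta)^{k-1}$. We use the standard inequalities of Bernstein, Dudley, Chevet and Sudakov--Fernique, and Gaussian concentration, as in \cite{Ver}.

\section{The Limiting Landscape}

We regard the measurements as a last layer. Put $L=d+1$, $n_L=m$, $W_L=A$, $\sigma_i=\sqrt2\relu$ for $i\le d$, and $\sigma_L=|\cdot|$. Let $h_0(x)=x$ and $h_i(x)=\sigma_i(W_ih_{i-1}(x))$, and let $\Theta_i(x,y)$ be the angle between $h_i(x)$ and $h_i(y)$. With $\Theta=\Theta_L(x,x_0)$,
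\begin{equation}\label{polar}
2^{d+1}f(x)=\|h_L(x)-h_L(x_0)\|^2=\big(\|h_L(x)\|-\|h_L(x_0)\|\cos\Theta\big)^2+\|h_L(x_0)\|^2\sin^2\Theta .
\end{equation}
The first term vanishes after scaling $x$, so the landscape is governed by $\Theta_L(\cdot,\hat x_0)$ on the sphere.

At infinite width, layer $i$ maps an angle $\theta$ to $g_i(\theta)$. Here $g_i=g$ for $i\le d$, and
\[
\cos g(\theta)=\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},\qquad
\cos g_L(\theta)=\frac{(\pi-2\theta)\cos\theta+2\sin\theta}{\pi},
\]
the latter for $\theta\le\pi/2$. Set $\bt_i=g_i\circ\dots\circ g_1$ and $\rho_d=\cos\bt_L(\pi)$. The ratio $\kappa_i=\bt_L'/\bt_i'$ measures how much of a fluctuation of the slope at layer $i$ survives to the output.

\begin{lem}\label{lem:angle}
The map $g$ is increasing and strictly concave, $0\le g_i'\le1$, and for $0<\theta<\pi$ and $1\le i\le L$,
\[
\bt_i\asymp\frac{\theta}{1+i\theta},\qquad \bt_i'\asymp\frac{(\pi-\theta)^2}{(1+i\theta)^2},\qquad \frac1{\bt_i}=\frac1\theta+\frac{i}{3\pi}+O(\log(i+1)).
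\]
As $d\to\infty$, locally uniformly in $\theta$, we have $\max_i|\kappa_i-(i/d)^2|\to0$ and
\[
d^2\bt_L'(\theta)\to\Psi(\theta)=\frac{9\pi^2}{\theta^2}\prod_{i\ge0}\frac{g^{\circ i}(\theta)^2\,g'(g^{\circ i}(\theta))}{g^{\circ(i+1)}(\theta)^2}.
\]
The function $\Psi$ is continuous and strictly decreasing, and $\Psi(\theta)\asymp(\pi-\theta)^2/\theta^2$.
\end{lem}

\section{Main Theoretical Analysis}

The fluctuations of the slope of $\Theta_L$ will have variance
\[
V=\frac1m+2\sum_{i=1}^d\frac{(i/d)^4}{n_i}.
\]

\begin{thm}\label{thm:sharp}
Let $d\to\infty$, with $k$, $m$ and the widths depending on $d$. Suppose that $2(k-1)d^4V\log d\to\lambda^2\in(0,\infty]$ and
\begin{equation}\label{W}
\sum_{i=1}^d\frac1{n_i}\le\frac1{kd^3},\qquad \sum_{i=1}^d\frac1{n_i}=O(V).
\end{equation}
Fix $\theta\in(0,\pi)$ and let $\mathcal C(x_0)=\{x\notin\{0,x_0\}:\angle(x,x_0)\le\theta\}$. The following hold with probability tending to one.
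\begin{itemize}
\item[(a)] \emph{All signals.} If $\sqrt2\lambda<\Psi(\theta)$, then for every $x_0$ there is no critical point in $\mathcal C(x_0)$. If $\sqrt2\lambda>\Psi(\theta)$, then for some $x_0$ there is a local minimizer at angle $\theta+o(1)$ from $x_0$.
\item[(b)] \emph{One signal.} Let $x_0$ be deterministic and $m/(k\log d)\to\infty$. If $\lambda<\Psi(\theta)$, there is no critical point in $\mathcal C(x_0)$. If $\lambda>\Psi(\theta)$, there is a local minimizer at angle $\theta+o(1)$. In that case the largest set of local minimizers in $\mathcal C(x_0)$ with pairwise angles at least $1/d$ has cardinality
\[
d^{\,(k-1)\left(1-\Psi(\theta)^2/\lambda^2+o(1)\right)},
\]
and the same is true of critical points.
\end{itemize}
\end{thm}

Condition \eqref{W} holds for equal widths $n\ge kd^4$. It also holds whenever $kd^4\log d\sum_i1/n_i=O(1)$, which includes the expansive networks of \cite{HLV}. Part (a) places no lower bound on $m$.

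For $\lambda<\infty$, Lemma \ref{lem:crit} below shows that nonzero critical points have norm $(1+o(1))\|x_0\|$. Hence the smallest $\delta$ such that, for all $x_0$, every point outside $\{0,x_0\}\cup\mathcal B(-\rho_dx_0,\delta\|x_0\|)$ has a descent direction converges in probability to
\[
2\cos\big(\tfrac12\Psi^{-1}(\sqrt2\lambda)\big).
\]

\begin{thm}\label{thm:finite}
There is an absolute constant $c>0$ such that the following holds for all $k,d\ge2$ and $0<\delta<1$. If
\[
k\log(d/\delta)\Big(\frac1m+\sum_{i=1}^d\frac1{n_i}\Big)\le\frac{c\,\delta^4}{d^4},
\]
then with probability at least $1-(\delta/d)^k$, for every $x_0\ne0$, all critical points of $f$ lie in $\{0,x_0\}\cup\mathcal B(-\rho_dx_0,\delta\|x_0\|)$, and $D_xf(0)<0$ for all $x\neq0$.
\end{thm}

For equal widths this covers the case $\lambda=0$ of Theorem 1. Since $\Psi(\pi-\delta)\asymp\delta^2$, Theorem \ref{thm:sharp} shows that as $d\to\infty$ this condition is optimal for equal widths, up to $c$, including the factor $\delta^4$. Both theorems rest on three properties of the slope of $\Theta_L$.

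\paragraph{Linearization.} Let $a_i(x)=h_i(x)/\|h_i(x)\|$ and $D_i(x)=\operatorname{diag}\sigma_i'(W_ia_{i-1}(x))$, using left derivatives. Put $J_i(x)=D_i(x)W_i\cdots D_1(x)W_1$. Then $h_i(x)=J_i(x)x$, and $J_i$ is constant on each of finitely many convex cones. A \emph{triple} $(x,y,v)$ consists of unit vectors with $0<\angle(x,y)<\pi$ and $v\perp x$. Define
\[
e_i(x,y)=\frac{\cos\Theta_i\,a_i(x)-a_i(y)}{\sin\Theta_i},\qquad u_i(x,v)=\frac{(I-a_i(x)a_i(x)^\top)J_i(x)v}{\|h_i(x)\|},\qquad z_i(x,y,v)=\ip{u_i}{e_i}.
\]
The slope $z_i$ is the derivative of $\Theta_i(\cdot,y)$ in the direction $v$ wherever $J_i$ is constant along that direction. The unit tangent $e_0(x,y)$ points away from $y$.

For layer $i$, put $\Theta^+=g_i(\Theta_{i-1})$ and define functions of $w\in\R^{n_{i-1}}$ by
\[
\alpha=\sigma_i(\ip{w}{a_{i-1}(x)}),\qquad \beta=\frac{\alpha\cos\Theta^+-\sigma_i(\ip{w}{a_{i-1}(y)})}{\sin\Theta^+},\qquad \gamma_p=\sigma_i'(\ip{w}{a_{i-1}(x)})\ip wp .
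\]
Let $\xi_i=\beta\gamma_{\hat u_{i-1}}$, and let $w_{ij}$ be the rows of $\sqrt{n_i}W_i$. With $\E_w$ denoting expectation over a standard Gaussian $w$, set
\[
\Delta_i=\frac1{n_i}\sum_{j}\big(\xi_i(w_{ij})-\E_w\xi_i\big),\qquad M(x,y,v)=\sum_{i=1}^L\kappa_i\Delta_i .
\]
Revealing the rows one at a time, layer by layer, makes $M$ a martingale. An undefined $a_i$ is replaced by a fixed unit vector and an undefined $\xi_i$ by zero; neither occurs on the events we use.

Fix an integer $\ell\ge\max(\log d,\ell_0)$, where $\ell_0$ is a large absolute constant, and put
\[
\epsilon_i=\sqrt{k\ell/n_i},\qquad \cE_i=\epsilon_1+\dots+\epsilon_i,\qquad \epsilon=\epsilon_L+\ell\cE_d,\qquad \tau=e^{-48\ell}.
\]
The next two propositions assume that $\epsilon$ is below a small absolute constant, and their constants do not depend on $\ell_0$. A statement holds \emph{with overwhelming probability} if it fails with probability at most $e^{-Kk\ell}$. The constant $K$ is fixed so large that our union bounds, over at most $e^{Ck\ell}$ deterministic configurations, fail with probability at most $e^{-3k\ell}$.

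\begin{prop}\label{prop:lin}
For a fixed triple, with overwhelming probability, each of $\|h_i(x)\|$, $\|u_i\|$ and $\Theta_i/\bt_i$ is $1+O(\cE_i)$ for $i\le L$. Moreover $z_i=\bt_i'z_0+O(\ell\cE_d)$ for $i\le d$, and
\[
z_L=(1+O(\epsilon))\,\bt_L'z_0+M+O(\epsilon^2),\qquad |M|\le C\Big(\sum_{i\le L}\epsilon_i^2\Big)^{1/2}.
\]
\end{prop}

\paragraph{Continuity.} The slope is discontinuous, but its jumps are of second order, however large or unequal the widths are.

\begin{prop}\label{prop:cont}
With probability at least $1-e^{-2k\ell}$, the following hold for all unit vectors.
\begin{itemize}
\item[(a)] The singular values of $J_L(x)$ are $1+O(\epsilon+e^{-4\ell})$. If $\angle(x,x')\le\tau^2/2$, then $\|J_L(x)-J_L(x')\|\le C(\epsilon+e^{-4\ell})$.
\item[(b)] If $\angle(x,y)\ge\tau^2/4$, then $\Theta_L/\bt_L=1+O(\epsilon+e^{-4\ell})$.
\item[(c)] For triples with $\angle(x,y)\ge\tau^2/4$ and $\|x-x'\|,\|y-y'\|\le\tau^3$,
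\[
|z_L(x,y,v)-z_L(x',y',v')|\le C(\epsilon^2+e^{-4\ell}+\|v-v'\|).
\]
\end{itemize}
Parts (a) and (b) also hold with $d$ in place of $L$ and $\ell\cE_d$ in place of $\epsilon$, with no condition on $m$.
\end{prop}

\paragraph{Covariance.} In the setting of Theorem \ref{thm:sharp} take $\ell=\lceil\log d\rceil$ and $X=M/\sqrt V$. For a fixed $R\in(0,1)$, call two unit vectors \emph{near} if their angle is at most $2R/d$, and \emph{far} if it lies in $[\ell^3/d,\pi)$. Constants may now depend on the fixed parameters of the theorem but never on $R$. The $o(1)$ terms may depend on $R$ and are uniform in the triples.

\begin{prop}\label{prop:cov}
Assume the hypotheses of Theorem \ref{thm:sharp} and $m/(k\ell)\to\infty$. Let $X=X(x,y,v)$ and $X'=X(x',y',v')$. Suppose that the four angles between $\{x,x'\}$ and $\{y,y'\}$ lie in a fixed compact subset of $(0,\pi)$, and that each of the pairs $(x,x')$, $(y,y')$ is near or far.

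With overwhelming probability, $\operatorname{Cov}_w(\xi_i,\xi_i')$ is within $o(1)$ of a deterministic number for all $i\ge d/\ell+1$, and the predictable covariance of $X,X'$ is $\E XX'+o(1)$. If $x,x'$ are far, then $\E XX'=o(1)$. If they are near, then
\begin{equation}\label{cov}
\E XX'=\nu\Big[\ip v{v'}-\varrho_0\,d\,\angle(x,x')\big(\ip v{v'}-z_0z_0'\big)\Big]+O(R^2)+o(1).
\end{equation}
Here $z_0=z_0(x,x',v)$ and $z_0'=z_0(x',x,v')$, both read as $0$ if $x=x'$. The factor $\nu$ is $1$ if $y,y'$ are near and $1/2$ if they are far, and $\varrho_0\in[c,1]$ depends only on the architecture.
\end{prop}

\subsection{Proof sketch for Theorem \ref{thm:sharp}}

\begin{itemize}
\item The slope of $\Theta_L$ away from $\hat x_0$ is $\Psi(\theta)/d^2$ plus a martingale of variance $V$ and correlation length about $1/d$.
\item There are about $d^{k-1}$ cells of that size, and $d^{2(k-1)}$ pairs of cells when $x_0$ varies. A union bound at this resolution gives the absence of critical points.
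\item Past the threshold, some cell has a fluctuation that cancels the slope, with room to spare. The term linear in $\angle(x,x')$ in \eqref{cov} lets us spend the remainder on a well around the cell.
\item At the cell that maximizes a suitable statistic, all uncorrelated statistics are negligible. The slope therefore points outward on the whole rim of the well, which traps a local minimizer.
\end{itemize}

\section{Appendix}

\subsection{Full proof of Theorem \ref{thm:finite}}

\begin{lem}\label{lem:crit}
On the event of Proposition \ref{prop:cont}, let $x\notin\{0,x_0\}$ be critical and let $y=\hat x_0$. Then $\angle(x,y)\ge\tau^2/3$ and $\|h_L(x)\|=\|h_L(x_0)\|\cos\Theta_L(x,y)$. If $\angle(x,y)<\pi$, then $\liminf_{p\to\hat x}z_L(p,y,e_0(p,y))\le0$.
\end{lem}

\begin{proof}
Let $x'\to x$ through points at which $J_L$ is locally constant. If $\angle(x,y)<\tau^2/3$, integrate $J_L$ along the segment from $x_0$ to $x'$. Proposition \ref{prop:cont}(a) gives
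\[
2^d\ip{\nabla f(x')}{x'-x_0}=\ip{J_L(x')(x'-x_0)}{h_L(x')-h_L(x_0)}\ge\tfrac12\|x'-x_0\|^2,
\]
so $x$ is not critical. Otherwise $0<\Theta_L<\pi/2$ near $x$, because $\bt_L\le\arccos(1/\pi)$. By \eqref{polar},
\[
2^d\nabla f=\big(\|h_L\|-\|h_L(x_0)\|\cos\Theta_L\big)\nabla\|h_L\|+\|h_L\|\,\|h_L(x_0)\|\sin\Theta_L\,\nabla\Theta_L .
\]
Pairing with $x'$ removes the second term, so at a critical point the first coefficient vanishes. If the lower limit in the statement were positive, pairing with $e_0(\hat x,y)$ would then give a positive lower bound for all $x'$ close to $x$. This contradicts criticality.
\end{proof}

Fix a $\tau^3$-net of the sphere, the \emph{fine net}, and let $p^\flat$ be a net point nearest to $p$. Apply Proposition \ref{prop:lin} to all pairs of net points, with $v=e_0$, and then Proposition \ref{prop:cont}(c). Whenever $\tau^2/4\le\angle(p,y)\le\pi-\tau$,
\begin{equation}\label{unif}
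z_L(p,y,e_0)=(1+O(\epsilon))\,\bt_L'(\angle(p^\flat,y^\flat))+M(p^\flat,y^\flat,e_0)+O(\epsilon^2+e^{-4\ell}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $\ell=\lceil\log(d/\delta)\rceil+\ell_0$ and $s^2=\sum_{i\le L}\epsilon_i^2$, so that $\epsilon\le2\ell\sqrt d\,s$. Choose $\ell_0$ large and then $c$ small. Since $\ell^2\delta/d$ is bounded in terms of $\ell_0$, each of $s$, $\epsilon^2$ and $e^{-4\ell}$ is then an arbitrarily small multiple of $\delta^2/d^2$. The events above fail with probability at most $(\delta/d)^k$.

For angles in $[\tau^2/4,\pi-\delta/5]$, Lemma \ref{lem:angle} gives $\bt_L'\ge c'\delta^2/d^2$. Hence \eqref{unif} is bounded below by a positive number. By Lemma \ref{lem:crit}, a critical point $x\notin\{0,x_0\}$ has $\angle(x,x_0)>\pi-\delta/4$ and
\[
\|x\|/\|x_0\|=\cos\bt_L(\angle(x,x_0))+O(\epsilon+e^{-4\ell}).
\]
As $\bt_L$ is $1$-Lipschitz, this ratio is within $\delta/2$ of $\rho_d$. Thus $\|x+\rho_dx_0\|\le\delta\|x_0\|$. Finally, $D_xf(0)=-2^{-d}\ip{h_L(x)}{h_L(x_0)}<0$, since $\Theta_L<\pi/2$ for all pairs by parts (a) and (b) of Proposition \ref{prop:cont}.
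\end{proof}

\subsection{Full proof of Theorem \ref{thm:sharp}}

We use the following lemma, proved in Section \ref{sec:max}.

\begin{lem}\label{lem:max}
Let $X_a=\sum_j\zeta_{j,a}$, for $a$ in a finite set $I$, be sums of martingale differences for a common filtration. Let $\Sigma_j$ be the conditional covariance matrix of $\zeta_j$. Suppose that each $\zeta_{j,a}$ has conditional subexponential norm at most a deterministic $r_j$, and that $\sum_jr_j^2=O(1)$, $B\to\infty$ and $B\max_jr_j\to0$.
\begin{itemize}
\item[(a)] For fixed $t,\sigma>0$, we have $\mathbb P\big(X_a\ge tB,\ \sum_j\Sigma_j(a,a)\le\sigma^2\big)\le\exp\big(-(t^2/(2\sigma^2)-o(1))B^2\big)$.
\item[(b)] If $\log|I|=O(B^2)$ and $\sum_j\E\max_{a,a'}|(\Sigma_j-\E\Sigma_j)(a,a')|\to0$, then $\max_aX_a=\E\max_a\mathsf G_a+o_P(B)$, where $\mathsf G$ is a centered Gaussian vector with the covariance of $X$.
\end{itemize}
\end{lem}

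By passing to subsequences, we may assume in part (a) of the theorem that either $m\ge k\ell^{3/2}$ or $m\le k\ell^{3/2}$. Step 4 treats the second case. Until then, $m/(k\ell)\to\infty$.

By \eqref{W} and Cauchy--Schwarz, $\cE_d\le\sqrt\ell/d$ and $\cE_d\le C\sqrt{dk\ell V}$. Also $\epsilon_L\to0$ and $\epsilon_L\le\sqrt{k\ell V}$, while $\sqrt{k\ell V}\ge cd^{-2}$. It follows that $\epsilon\to0$ and $\epsilon^2+e^{-4\ell}=o(\sqrt{k\ell V})$.

Let $q=2$ in part (a) and $q=1$ in part (b). Take $\eta=1$ except in Step 3, and put
\[
B^2=2q\eta(k-1)\log d,\qquad b(\theta)=\frac{\Psi(\theta)}{\lambda\sqrt{q\eta}} .
\]
For angles in a compact subset of $(0,\pi)$, Proposition \ref{prop:lin} becomes
\begin{equation}\label{scaled}
\frac{z_L(x,y,v)}{\sqrt VB}=b(\angle(x,y))\,z_0+\frac{X(x,y,v)}B+o(1),
\end{equation}
and the errors in \eqref{unif} are $o(1)$ on this scale.

For a row of layer $i$, the increment of $X$ has conditional subexponential norm at most $C/(n_i\sqrt V)$, by Section \ref{sec:lin}. Since $\sum_{i\le L}1/(n_iV)=O(1)$ and $\max_i\epsilon_i\to0$, Lemma \ref{lem:max} applies to bounded linear combinations of boundedly many of these martingales. The extra hypothesis in its part (b) follows from Proposition \ref{prop:cov} and the boundedness of $\operatorname{Cov}_w(\xi_i,\xi_i')$. Indeed, the layers $i<d/\ell+1$ have $\kappa_i=o(1)$.

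\medskip\noindent\textbf{Step 1: absence of critical points.} Suppose $\lambda<\infty$. Then $|M|=O(d^{-2})$ on the fine net, by Proposition \ref{prop:lin} and \eqref{W}. Since $\bt_L'\ge c(1+L\theta')^{-2}$ at angles $\theta'\le\pi/2$, \eqref{unif} and Lemma \ref{lem:crit} exclude critical points other than $x_0$ at angles below a small constant $\theta_1$.

Take a \emph{coarse net} of angular radius $R/d$. Consider all pairs of its points at angle in $[\theta_1/2,(\pi+\theta)/2]$. When $q=1$, fix the second point to be $\hat x_0$ in both nets. There are at most $e^{(1+o(1))B^2/2}$ coarse pairs and $e^{CB^2}$ fine pairs. Write $X(x,y)=X(x,y,e_0(x,y))$. By \eqref{cov}, this has variance $1+o(1)$, and its difference between a fine pair and the nearest coarse pair has variance $O(R)$. By Lemma \ref{lem:max}(a), all these differences are at most $C\sqrt RB$ with high probability.

As $b$ is nonincreasing, Lemma \ref{lem:crit} and \eqref{unif} show that each critical point in $\mathcal C(x_0)$ produces a neighboring coarse pair with
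\[
X(x,y)\le-\big(b(\theta)-C\sqrt R\big)B .
\]
On the event that the predictable variances are $1+o(1)$, the expected number of such pairs is at most
\begin{equation}\label{count}
\exp\big((1-b(\theta)^2+O(\sqrt R))B^2/2\big).
\end{equation}
If $b(\theta)>1$ and $R$ is small, this tends to zero. This proves both absence statements.

\medskip\noindent\textbf{Step 2: construction of a local minimizer.} Suppose $b=b(\theta)<1$. Fix unit vectors $x_*,y_*$ at angle $\theta$, with $y_*=\hat x_0$ if $q=1$. The cap of radius $1/\ell$ about $x_*$ contains a $2\ell^3/d$-separated set of size $d^{(k-1)(1+o(1))}$, by a volume bound. Let $\cX$ be any subset of it of size $N=d^{(k-1)(\eta+o(1))}$. Let $\cY=\{y_*\}$ if $q=1$, and let $\cY$ be a congruent copy of $\cX$ about $y_*$ if $q=2$. Then $|\cX\times\cY|=e^{(1+o(1))B^2/2}$.

For $(x,y)\in\cX\times\cY$ put $v=e_0(x,y)$ and $r=R/d$. For unit $\omega\perp x$, define the rim point, its outward tangent, and the corresponding martingales by
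\[
p_\omega=x\cos r+\omega\sin r,\qquad v_\omega=\omega\cos r-x\sin r,\qquad Y_\omega=X(p_\omega,y,v_\omega),\qquad Y_0=X(x,y,v).
\]
Let $\varrho=\varrho_0R$ and $t=\ip\omega{\omega'}$. For two distinct rim points, the angle is $r\sqrt{2-2t}\,(1+o(1))$, the tangents have inner product $t+o(1)$, and $z_0z_0'=(1-t)/2+o(1)$. For the center and a rim point, the angle is $r$ and $z_0z_0'=-\ip v\omega$. Hence \eqref{cov} gives, up to $O(R^2)$,
\begin{equation}\label{rim}
\E Y_\omega Y_{\omega'}=t+\varrho\,\phi(t),\qquad \E Y_0Y_\omega=(1-2\varrho)\ip v\omega,\qquad \phi(t)=(1-3t)\sqrt{(1-t)/2}.
\end{equation}
Note that $\phi(1)=0$, $\phi(-1)=4$, and
\[
\sqrt2\,\big(\phi(t)+\phi(-t)\big)=\sqrt{1+t}+\sqrt{1-t}+3t\big(\sqrt{1+t}-\sqrt{1-t}\big)\ge\sqrt2 .
\]
Therefore $Z=(Y_v+Y_{-v})/\sqrt{8\varrho}$ satisfies
\[
\E Z^2=1+O(R),\qquad \E ZY_0=O(R^{3/2}),\qquad \E ZY_\omega\ge\sqrt{\varrho/8}-O(R^{3/2}).
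\]
Let $S_{xy}$ be $-bY_0+\sqrt{1-b^2}\,Z$, rescaled by a factor $1+O(R)$ to have variance one. Then
\begin{equation}\label{komega}
s_\omega:=\E S_{xy}Y_\omega\ge-b\ip v\omega+\sqrt{(1-b^2)\varrho/8}-CR .
\end{equation}

We claim that with high probability
\begin{equation}\label{maxS}
\max_{x,y}S_{xy}\ge(1-CR^2)B .
\end{equation}
Statistics with different $x$ have covariance $o(1)$. For equal $x$ and different $y$, the vectors $v$ differ by $o(1)$ and \eqref{cov} has $\nu=1/2$, so the covariance is $1/2+O(R)$. Let $\mathsf G$ be the Gaussian vector with these covariances.

If $q=1$, Sudakov--Fernique gives $\E\max\mathsf G\ge(1-o(1))B$. If $q=2$, compare $\mathsf G$ with $(1-o(1))(\sqrt{\nu'}\mathsf g_x+\sqrt{1-\nu'}\mathsf g_{xy})$, where $\nu'=1/2+CR$ and the $\mathsf g$'s are independent standard normal variables. Maximizing first over $x$ and then over $y$ gives
\[
\E\max\mathsf G\ge(1-o(1))\big(\sqrt{\nu'}+\sqrt{1-\nu'}\big)\sqrt{2\log N}\ge(1-CR^2)B .
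\]
Lemma \ref{lem:max}(b) proves \eqref{maxS}.

For each $x$, choose an $R$-net of the directions $\omega$. Its size is $e^{O(k)}=e^{o(B^2)}$. The martingale $S_{xy}-R(Y_\omega-s_\omega S_{xy})$ has variance at most $1+R^2+O(R^4)$. By Lemma \ref{lem:max}(a) and a union bound, all these martingales and all $S_{xy}$ are at most $(1+R^2)B$ with high probability. At a pair $(x,y)$ attaining \eqref{maxS}, it follows that
\[
Y_\omega\ge(s_\omega-CR)B
\]
for every $\omega$ in the $R$-net.

By \eqref{rim}, $Y_\omega-Y_{\omega'}$ has variance $O(R^2)$ when $\|\omega-\omega'\|\le R$. Another union bound, over $e^{CB^2}$ choices, shows that passing to a $\tau^3/4$-net of directions changes $Y_\omega$ by at most $CRB$. Now use \eqref{scaled}, \eqref{komega} and $z_0(p_\omega,y,v_\omega)=\ip v\omega+o(1)$. The terms $b\ip v\omega$ cancel, and on the whole finer net
\[
\frac{z_L(p_\omega,y,v_\omega)}{\sqrt VB}\ge\sqrt{(1-b^2)\varrho_0R/8}-CR .
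\]
Fix $R$ so small that the right side is positive. By Proposition \ref{prop:cont}(c), $\Theta_L(\cdot,y)$ is strictly increasing on the last $\tau^3/4$ of every radius of the cap of radius $r$ about $x$. Its minimum over the cap is thus attained at an interior point $p$, and $0<\Theta_L(p,y)<\pi/2$. Take $x_0$ along $y$ and scale $p$ so that the first term of \eqref{polar} vanishes. The result is a local minimizer with positive objective value, at angle $\theta+o(1)$ from $x_0$.

\medskip\noindent\textbf{Step 3: counting.} Let $q=1$ and $\lambda>\Psi(\theta)$. For small $R$, critical points with pairwise angles at least $1/d$ produce distinct coarse pairs. The upper bound follows from \eqref{count} and Markov's inequality as $R\to0$. If $\lambda=\infty$, it is simply the packing bound for the sphere.

For the lower bound, fix $\theta'<\theta$ and $\eta<1$ with $\eta>\Psi(\theta')^2/\lambda^2$. Split the separated set of Step 2, built for $\theta'$, into $d^{(k-1)(1-\eta+o(1))}$ disjoint subsets of size $d^{(k-1)(\eta+o(1))}$. By Step 2, each subset produces a local minimizer with probability $1-o(1)$, uniformly in the subset. By Markov's inequality, at least half of them do so with high probability. These minimizers are $1/d$-separated and lie in $\mathcal C(x_0)$. Let $\theta'\to\theta$ and $\eta\to\Psi(\theta)^2/\lambda^2$.

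\medskip\noindent\textbf{Step 4: few measurements.} It remains to prove the existence statement of (a) when $m\le k\ell^{3/2}$.

If $m\le k-2$, apply the Borsuk--Ulam theorem to $|AG|$ on the $(k-2)$-sphere of unit vectors at angle $\theta/2$ from a fixed axis. This gives two points at angle $\theta$ with equal measurements. If $m=1$, fix two points at angle $\theta$. Their measurements are nonzero with high probability, and we rescale one point to make them equal. So assume $m\ge\max(2,k-1)$.

Condition on a network satisfying Proposition \ref{prop:cont} at layer $d$. Then $a=a_d$ is $C$-Lipschitz on the sphere, and $\Theta_d=(1+O(d^{-1/2}))\bt_d$ at angles above $\tau^2$. Take $\cX,\cY$ as in Step 2 with $q=2$, and now put $B=\sqrt{2\log N}\asymp\sqrt{k\ell}$. Write $w_j=w_{Lj}$.

We first select $x$ and $y$ using only $w_1$. Let $\bar a$ be the average of $a$ over $\ell$ points that are far from one another and from both caps. Put $U(p)=\sqrt2\,d\ip{w_1}{a(p)-\bar a}/(3\pi)$. Far points have images at distance $(1+o(1))3\pi/d$, so polarization gives
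\[
\E\,U(p)U(p')=1-\big(d\|a(p)-a(p')\|/(3\pi)\big)^2+o(1)
\]
for $p,p'$ within $1/d$ of the caps. The maxima of $U$ over $\cX$ and over $\cY$ are therefore $(1+o_P(1))B$. Let $x,y$ attain them.

If $x'\in\cX$ and $\angle(p,x')=1/d$, then $(U(x')\pm U(p))/2$ has variance at most $1-c$. By Dudley's inequality its supremum over such $p$ has mean $O(\sqrt k)=o(B)$. Gaussian concentration and a union bound over $x'$ give $|U(p)|\le(1-c)B$ on the rim $\{\angle(p,x)=1/d\}$, for some $c>0$. These estimates hold for both $w_1$ and $-w_1$, so we may assume $\ip{w_1}{\bar a}\ge0$. With $H_1(p)=|\ip{w_1}{a(p)}|$, for $p$ on the rim,
\begin{equation}\label{row1}
H_1(x)-H_1(y)=o_P(B/d),\qquad H_1(p)\le H_1(y)-cB/d,\qquad H_1(y)=O_P(1+B/d).
\end{equation}

The other rows are independent of $(x,y)$. Let $H(p)=(|\ip{w_j}{a(p)}|)_{j\ge2}$, so that $\|H(y)\|^{-1}=O_P(m^{-1/2})$. By the inequalities of Chevet and Dudley, uniformly over the cap of radius $1/d$ about $x$,
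\begin{equation}\label{rows}
\|H(p)-H(y)\|=O_P(\sqrt m/d),\qquad \sup_{\|p-p'\|\le\ell^{-3}/d}\|H(p)-H(p')\|=O_P\big(\ell^{-3}\sqrt{m\log\ell}/d\big).
\end{equation}
For $x_0=y$, the objective along the ray through $p$ is a fixed multiple of
\[
F(t,p)=(tH_1(p)-H_1(y))^2+\|tH(p)-H(y)\|^2,\qquad t\ge0 .
\]
Suppose $F(t,p)\le F(1,x)$ for some $p$ on the rim. Since $F(1,x)=o_P(m\ell/d^2)$, \eqref{rows} forces $|t-1|=o_P(\sqrt\ell/d)$. By \eqref{row1}, the first term of $F(t,p)$ is then at least $cB^2/d^2$, whereas that of $F(1,x)$ is $o_P(B^2/d^2)$.

Let $D=\bt_L(\angle(x,y))\asymp1/d$. Each squared coordinate of $tH(p)-H(y)$ has mean $t^2-2t\cos g_L(\Theta_d(p,y))+1\ge(1-O(d^{-1/2}))D^2$. Its subexponential norm is at most a constant times its mean. At $(1,x)$ the mean is $(1+O(d^{-1/2}))D^2$. Apply Bernstein's inequality on a net of spacing $\ell^{-3}/d$ in $p$ and in $|t-1|\le\sqrt\ell/d$, which has $\ell^{Ck}$ points, and then use \eqref{rows}. As $\sqrt{mk\log\ell}+k\log\ell=o(B^2)$, we obtain, uniformly,
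\[
\|tH(p)-H(y)\|^2\ge(m-1)D^2-o_P(B^2/d^2)\ge\|H(x)-H(y)\|^2-o_P(B^2/d^2).
\]
This contradicts $F(t,p)\le F(1,x)$. Thus, with high probability, $f$ exceeds an interior value everywhere on the boundary of the cone over the cap. By \eqref{rows} it is coercive on that cone, so it has an interior local minimizer. \qed

\subsection{Propagation of angles and slopes}\label{sec:lin}

We first record the properties of one layer. By \cite{CS}, $\E_w[\sigma_i(\ip wa)\sigma_i(\ip w{a'})]=\cos g_i(\angle(a,a'))$ for unit $a,a'$. For $\sigma_L$ this follows from $|t|=\relu(t)+\relu(-t)$. Hence $\alpha$ and $\beta$ are orthonormal in Gaussian $L^2$. Moreover,
\begin{equation}\label{one}
\E_w\gamma_p\gamma_{p'}=\ip p{p'},\qquad \gamma_{a_{i-1}(x)}=\alpha,\qquad \E_w\gamma_p\beta=g_i'(\Theta_{i-1})\ip p{e_{i-1}} .
\end{equation}
The first identity uses $\sigma_i'(t)^2+\sigma_i'(-t)^2=2$ for $t\neq0$. For the last, both sides vanish at $p=a_{i-1}(x)$, and for $p\perp a_{i-1}(x)$ we differentiate the kernel formula along $p$. Cauchy--Schwarz gives $|g_i'|\le1$. Since $\sigma_i$ is Lipschitz and $\sin\Theta^+\ge c\,\Theta_{i-1}$, the functions $\alpha$, $\beta$ and $\gamma_p/\|p\|$ have bounded subgaussian norms. Here $\Theta_{i-1}\le\pi/2$ for $i\ge2$, because the activations are nonnegative.

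\begin{proof}[Proof of Lemma \ref{lem:angle}]
The function $1-\cos g_i(\theta)$ is $\theta^2$ times a positive analytic function. So $g_i$ is smooth up to $0$, and expansion gives $g(\theta)=\theta-\theta^2/(3\pi)+O(\theta^3)$. With $p=1-\theta/\pi$ and $s=\sin\theta$, differentiation gives $g'=ps/\sin g\asymp(\pi-\theta)^2$ and
\[
g''\sin^3g=\Big(1-p^2+\frac{s^2}{\pi^2}\Big)\cos g-\frac{2s}\pi\le\frac2\pi(\theta\cos g-s)<0 .
\]
The last step uses $\theta\cos\theta<s$ and $\cos g=p\cos\theta+s/\pi$. Similarly, $g_L'=(1-2\theta/\pi)s/\sin g_L$. This equals $1+O(\theta)$ and is bounded below on $[0,1.3]$, an interval that contains $\bt_d\le\arccos(1/\pi)$.

The function $1/g(\theta)-1/\theta$ is bounded above and below by positive constants, and equals $1/(3\pi)+O(\theta)$. Summing along the iterates proves both estimates for $\bt_i$. Next, $\log(\theta^2g'(\theta)/g(\theta)^2)=O(\theta^2)$ on $[0,\pi/2]$, so
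\[
\bt_j'/\bt_i'=(\bt_j/\bt_i)^2e^{O(1/i)},\qquad 1\le i\le j\le d .
\]
This gives the estimate for $\bt_i'$, the locally uniform convergence of the product, and the claims on $\kappa_i$ and on the size of $\Psi$. Each $g^{\circ d}$ is concave, so $\Psi$ is nonincreasing. It is strictly decreasing because $\Psi=g'\cdot(\Psi\circ g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Condition on the layers before $i$. Let $\ba=n_i^{-1/2}(\alpha(w_{ij}))_j$, define $\bb$ and $\bg_p$ likewise, and put $\bg=\bg_{u_{i-1}}$. Inductively $\|u_{i-1}\|\le2$. By Bernstein's inequality, with overwhelming probability the Gram matrix of $\ba,\bb,\bg$ is within $C\epsilon_i$ of its mean, and $|\Delta_i|\le C\epsilon_i$.

We have $h_i(x)=\|h_{i-1}(x)\|\ba$, and $h_i(y)$ is a positive multiple of $\ba\cos\Theta^+-\bb\sin\Theta^+$. With $\Pi$ the projection onto $\ba^\perp$,
\[
e_i=\frac{\Pi\bb}{\|\Pi\bb\|},\qquad u_i=\frac{\Pi\bg}{\|\ba\|},\qquad \cot\Theta_i=\frac{\|\ba\|\cot\Theta^+-\ip{\ba}{\bb}/\|\ba\|}{\|\Pi\bb\|}.
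\]
Both $\ip\ba\bb$ and $\ip\ba\bg$ have mean zero. Therefore
\begin{equation}\label{step}
e_i=\bb+O(\epsilon_i),\quad u_i=\bg+O(\epsilon_i),\quad \Theta_i=(1+O(\epsilon_i))\Theta^+,\quad z_i=(1+O(\epsilon_i))\ip\bg\bb+O(\epsilon_i^2).
\end{equation}
The estimates for the norms follow by induction. So does the one for $\Theta_i$, since concavity makes $\log g$ a $1$-Lipschitz function of $\log\theta$, and $\log g_L$ is a $C$-Lipschitz one.

By \eqref{one}, $\ip\bg\bb=g_i'(\Theta_{i-1})z_{i-1}+\|u_{i-1}\|\Delta_i$. For $i\ge2$, the function $\log g_i'$ is Lipschitz on the relevant range and $|\Theta_{i-1}-\bt_{i-1}|\le C\cE_{i-1}/i$. For $i=1$ the two angles coincide. Thus
\[
z_i=\big(1+O(\epsilon_i+\cE_{i-1}/i)\big)\,g_i'(\bt_{i-1})\,z_{i-1}+\Delta_i+O(\cE_i\epsilon_i).
\]
The relative errors sum to $O(\ell\cE_d)$ up to layer $d$, and to $O(\epsilon)$ up to layer $L$. Unrolling the recursion, with $g_i'\le1$ and $|\Delta_i|\le C\epsilon_i$, proves the formulas for $z_i$ and $z_L$. Finally, the increments of $M$ in layer $i$ have conditional subexponential norm at most $C/n_i$. Iterating the conditional moment generating function bound gives Bernstein's inequality for $M$, which is the stated estimate.
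\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
Apply Proposition \ref{prop:lin} to the triples based at $x$ or $x'$ whose second point is one of $x,x',y,y'$. Write $\vartheta=\angle(x,x')$, evaluate $\bt_i$ and $\bt_i'$ at $\vartheta$, and put primes on the vectors and functions attached to $(x',y',v')$.

Let $\chi_i=\ip{u_i}{u_i'}$. For unit vectors $a,a'$ at angle $\Theta$, let $e,e'$ be the unit tangents at $a,a'$ pointing away from each other. For $p\perp a$ and $p'\perp a'$, the formula for the expectation in the Weight Distribution Condition of \cite{HV} reads
\[
2\,\E_w\big[\mathbf 1_{\ip wa>0}\mathbf 1_{\ip w{a'}>0}\ip wp\ip w{p'}\big]=\Big(1-\frac\Theta\pi\Big)\ip p{p'}+\frac{\sin\Theta}\pi\ip pe\ip{p'}{e'} .
\]
With \eqref{step} and Bernstein's inequality, this gives $\chi_i=\bar\chi_i+O(\ell^2\cE_d)=\bar\chi_i+o(1)$ for $i\le d$, where
\[
\bar\chi_0=\ip v{v'},\qquad \bar\chi_{i+1}=\Big(1-\frac{\bt_i}\pi\Big)\bar\chi_i+\frac{\sin\bt_i}\pi(\bt_i')^2z_0z_0' .
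\]
In particular $|\bar\chi_i|\le1$. If $x,x'$ are near, then $\bt_i=\vartheta(1+O(R))$ and $\bt_i'=1+O(R)$, so
\begin{equation}\label{chi}
\bar\chi_i=\bar\chi_0-\frac{i\vartheta}\pi(\bar\chi_0-z_0z_0')+O(R^2).
\end{equation}
If they are far, then $\bt_j'=O(\ell^{-2})$ and $\bt_j\ge c/j$ for $j\ge d/\ell^2$. Running the recursion from that layer gives $\bar\chi_i=o(1)$ for $i\ge d/\ell$.

Now let $d/\ell\le i\le d$. Every far pair has $\Theta_i=(1+o(1))3\pi/i$ and $z_i=o(1)$. Put $r_x=i\bt_i(\vartheta)/(3\pi)$, and define $r_y$ likewise from $\angle(y,y')$. These are $O(R)$ for near pairs and $1+o(1)$ for far pairs. We have $e_i=(a_i(x)-a_i(y))/\Theta_i(x,y)+o(1)$. Polarization and the identity $\ip{u_i}{a_i(p)}=-\sin\Theta_i(x,p)\,z_i(x,p,v)$ give
\[
\ip{e_i}{e_i'}=1-\tfrac12(r_x^2+r_y^2)+o(1),\qquad \ip{u_i}{e_i'}=-r_x\bt_i'z_0+o(1),\qquad \ip{u_i}{e_i}=o(1),
\]
together with the symmetric statements.

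As the incoming angle tends to zero, dominated convergence gives $\beta-\gamma_{e_i}\to0$ in $L^4$ at layer $i+1$. Also $a_i(x')-a_i(x)=o(1)$. Up to $o(1)$ in $L^2$, each of $\xi_{i+1},\xi_{i+1}'$ is therefore $\sigma_{i+1}'(\ip w{a_i(x)})^2$ times a product of two linear forms independent of $\ip w{a_i(x)}$. Let $\mu_i$ be the Gaussian mean of $(\sigma_i')^4$, which is $2$ for $i\le d$ and $1$ for $i=L$. Wick's formula gives
\[
\operatorname{Cov}_w(\xi_{i+1},\xi_{i+1}')=\mu_{i+1}\Big[\bar\chi_i\big(1-\tfrac12(r_x^2+r_y^2)\big)+r_x^2(\bt_i')^2z_0z_0'\Big]+o(1).
\]
The bracket is deterministic. It is $o(1)$ for far $x,x'$ and $\nu\bar\chi_i+O(R^2)+o(1)$ for near ones.

The predictable covariance is $\sum_i\kappa_i\kappa_i'\operatorname{Cov}_w(\xi_i,\xi_i')/(n_iV)$. By Lemma \ref{lem:angle} and \eqref{W}, it is within $o(1)$ of the average of these brackets under the probability weights $\varpi_i=\mu_i\min(i/d,1)^4/(n_iV)$. By \eqref{W}, the layers $i\le td$ carry weight at most $Ct^4$. Hence the early layers are negligible and $\varrho_0=\sum_i\varpi_i(i-1)/(\pi d)$ lies in $[c,1]$. The predictable covariance is always bounded, so taking expectations and using \eqref{chi} proves \eqref{cov}.
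\end{proof}

\subsection{Gaussian networks have stable slopes}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
For each integer $t\ge\ell$, let $\tau_t=e^{-48t}$ and $\epsilon_{i,t}=\sqrt{kt/n_i}$. Let $\cN_t$ be a $\tau_t^3$-net of the sphere with at most $\tau_t^{-4k}$ points and no antipodal pair. Call layer $i$ \emph{$t$-narrow} if $n_i\le k\tau_t^{-1/2}$ and \emph{$t$-wide} otherwise. The $t$-narrow layers contain at most $k\tau_t^{-2/3}$ neurons in total.

\medskip\noindent\textbf{Random events.} Call neuron $(i,j)$ \emph{undecided} at $p\in\cN_t$ if $|\ip{w_{ij}}{a_{i-1}(p)}|\le\tau_t$. For fixed $p$, these inner products are independent standard normal variables across all layers. Among $n$ neurons, at least $s$ are undecided with probability at most $(en\tau_t/s)^s$. Except with probability $(L+1)\tau_t^k$, every $p\in\cN_t$ thus has at most $15k$ undecided neurons in all $t$-narrow layers together, and at most $15\sqrt{\tau_t}\,n_i$ in each $t$-wide layer.

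A \emph{label} of level $t$ is a pair $\Lambda=(p,S)$, where $p\in\cN_t$ and $S$ is a set of at most $16k$ neurons from $t$-narrow layers. There are at most $e^{Ckt}$ labels. Let $D_i^\Lambda$ be $D_i(p)$ with the entries in $S$ switched to the other value of $\sigma_i'$. Put $J_0^\Lambda=I$ and $J_i^\Lambda=D_i^\Lambda W_iJ_{i-1}^\Lambda$.

Let $\Lambda=(p,S)$ and $\Lambda'$ have level $t$ or $t+1$, and let $P$ be $J_{i-1}^\Lambda$ or $J_{i-1}^\Lambda-J_{i-1}^{\Lambda'}$. Then $P$ has $k$ columns and is independent of $W_i$. Use \eqref{one}, Bernstein's inequality, a $1/4$-net of $S^{k-1}$ and a union bound. Except with probability $e^{-4kt}$, for all these choices, for $D\in\{I,D_i(p)\}$, and for every set $T$ of rows,
\begin{align}
\|(DW_iP)^\top DW_iP-P^\top P\|&\le C(\epsilon_{i,t}+\epsilon_{i,t}^2)\|P\|^2,\label{iso}\\
\|(W_iP)_T\|^2&\le C\|P\|^2\,\frac{kt+|T|\log(en_i/|T|)}{n_i}.\label{sparse}
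\end{align}
We assume these events for all $t\ge\ell$. For the rows in $S$, \eqref{sparse} gives $\|(W_iP)_S\|\le C\epsilon_{i,t}\|P\|$. Hence
\begin{equation}\label{growth}
\|W_iP\|,\ \|D_i^\Lambda W_iP\|\le(1+C\epsilon_{i,t})\|P\|,\qquad \prod_i(1+C\epsilon_{i,t})\le e^{C\epsilon\sqrt{t/\ell}}\le e^t .
\end{equation}
By \eqref{iso}, the singular values of $J_i(p)$ are $1+O(\epsilon)$ for $p\in\cN_\ell$.

\medskip\noindent\textbf{Every Jacobian is close to a labeled one.} We prove the following by induction on $i$.
\begin{quote}
$(*)_i$\quad If $x$ is a unit vector, $p\in\cN_t$ and $\|x-p\|\le\tau_t^2$, then $D_i(x)$ and $D_i(p)$ differ in at most $16\tau_t^2n_i$ neurons that are not undecided at $p$.
\end{quote}
Assume $(*)_j$ for $j\le i$, which is vacuous for $i=0$. Given $x$, choose any $p_t\in\cN_t$ within $\tau_t^2$ of $x$, for each $t\ge\ell$. Let $S_t$ be the set of neurons in $t$-narrow layers $j\le i$ at which $D_j(x)$ and $D_j(p_t)$ differ. Then $|S_t|\le16k$, so $\Lambda_t=(p_t,S_t)$ is a label. For large $t$ every layer is narrow and $J_i^{\Lambda_t}=J_i(x)$.

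For $j\le i$, the differences $P_j=J_j^{\Lambda_t}-J_j^{\Lambda_{t+1}}$ satisfy
\[
P_j=D_j^{\Lambda_t}W_jP_{j-1}+\big(D_j^{\Lambda_t}-D_j^{\Lambda_{t+1}}\big)W_jJ_{j-1}^{\Lambda_{t+1}} .
\]
If layer $j$ is $t$-narrow, both diagonal matrices equal $D_j(x)$ and the last term vanishes. Otherwise they differ in at most $32\sqrt{\tau_t}\,n_j$ places, and $\epsilon_{j,t}\le\tau_t^{1/6}$. By \eqref{sparse} and \eqref{growth}, the last term then has norm at most $C\tau_t^{1/6}e^t$. Since $L\le2e^t$, both $\|P_i\|$ and, for $i<L$, $\|W_{i+1}P_i\|$ are at most $CLe^{2t}\tau_t^{1/6}\le Ce^{-5t}$. Summing over $t$ gives
\begin{equation}\label{chain}
\|J_i(x)-J_i^{\Lambda_\ell}\|\le e^{-4\ell},\qquad \|W_{i+1}(J_i(x)-J_i^{\Lambda_\ell})\|\le e^{-4\ell}.
\end{equation}

By \eqref{growth} at level $\ell$, both $h_i$ and $W_{i+1}h_i$ are $2$-Lipschitz. Comparing with $\cN_\ell$ gives $\|h_i\|\ge1/2$ on the sphere. If a neuron of layer $i+1$ is not undecided at $p$ and changes state between $p$ and $x$, then the corresponding coordinate of $W_{i+1}(h_i(x)-h_i(p))$ exceeds $\tau_t/(2\sqrt{n_{i+1}})$ in magnitude. This vector has norm at most $2\tau_t^2$, which proves $(*)_{i+1}$. Thus \eqref{chain} holds at every layer.

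\medskip\noindent\textbf{Labels have a second-order effect on slopes.} Let $\Lambda=(p,S)$ have level $\ell$, and now put $P_i=J_i^\Lambda-J_i(p)$. Then
\[
P_i=D_i(p)W_iP_{i-1}+Q_i,
\]
where $Q_i$ is supported on the rows in $S$ and $\|Q_i\|\le C\epsilon_i$. Hence $\|P_i\|\le C\epsilon$. With \eqref{chain}, this proves (a), because two points at angle at most $\tau^2/2$ are within $\tau^2$ of a common point of $\cN_\ell$.

Fix also $y\in\cN_\ell\setminus\{p\}$, and use the notation of Section \ref{sec:lin} for the pair $(p,y)$. We have $D_i(p)W_iP_{i-1}v=\bg_{P_{i-1}v}$. By \eqref{one} and Bernstein's inequality on a net of vectors $v$, with overwhelming probability
\[
\|(D_i(p)W_iP_{i-1})^\top\bb\|\le\|P_{i-1}^\top e_{i-1}\|+C\epsilon_i\|P_{i-1}\|,\qquad \|\bb_S\|\le C\epsilon_i .
\]
Since $e_i=\bb+O(\epsilon_i)$, we get $\|P_i^\top e_i\|\le\|P_{i-1}^\top e_{i-1}\|+C\epsilon\epsilon_i$. A union bound over $\Lambda$ and $y$, with \eqref{chain}, gives
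\begin{equation}\label{second}
\|(J_L(x)-J_L(p))^\top e_L(p,y)\|\le C(\epsilon^2+e^{-4\ell})\qquad\text{whenever }\|x-p\|\le\tau^2 .
\end{equation}

Finally, move a pair at angle at least $\tau^2/4$ by $O(\tau^3)$ to a pair in $\cN_\ell$. This changes $h_L$, $\Theta_L$ and $\bt_L$ by $O(\tau^3)$, while $\bt_L\ge c\tau^2$. So (b) follows from Proposition \ref{prop:lin} on the net, and $e_L$ changes by $O(\tau)$. Since $z_L=\ip{J_L(x)v}{e_L}/\|h_L(x)\|$, comparing both triples with the same net pair in \eqref{second} proves (c). The failure probabilities sum to less than $e^{-2k\ell}$. No estimate for the first $d$ layers used the last layer, which proves the final assertion.
\end{proof}

\subsection{Maxima of martingales}\label{sec:max}

\begin{proof}[Proof of Lemma \ref{lem:max}]
(a) For $s=tB/\sigma^2$, the conditional logarithmic moment generating function of $s\zeta_{j,a}$ is at most $s^2\Sigma_j(a,a)/2+Cs^3r_j^3$. The cubic terms sum to $o(B^2)$. Apply Markov's inequality to the resulting exponential supermartingale.

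(b) Fix $\eta>0$. Choose $s\asymp B$ so that $F(x)=s^{-1}\log\sum_ae^{sx_a}$ is within $\eta B$ of $\max_ax_a$. Let $\varphi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-2\eta,2\eta]$ and supported in $[-3\eta,3\eta]$. Put $\Phi=\varphi((F-\E\max\mathsf G)/B)$. Gaussian concentration gives $\E\Phi(\mathsf G)\to1$. As $\eta$ is arbitrary, it suffices to show that $\E\Phi(X)-\E\Phi(\mathsf G)\to0$.

Write $\mathsf G=\sum_j\mathsf g_j$, where the $\mathsf g_j$ are Gaussian with covariance $\E\Sigma_j$, independent of each other and of the filtration. Let $H=\sum_{i<j}\zeta_i+\sum_{i>j}\mathsf g_i$, and compare the Taylor expansions of $\Phi(H+\zeta_j)$ and $\Phi(H+\mathsf g_j)$ at $H$. The linear terms have mean zero. Since $\sum_{a,a'}|\partial_a\partial_{a'}\Phi|\le C$, the means of the quadratic terms differ by at most $C\,\E\max_{a,a'}|(\Sigma_j-\E\Sigma_j)(a,a')|$.

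For the remainder, let $\zeta$ be either increment, and let $\langle\cdot\rangle_t$ be the average over $a$ with weights proportional to $e^{s(H_a+t\zeta_a)}$. For $p\le3$, the $p$-th derivative of $F(H+t\zeta)$ in $t$ is $s^{p-1}$ times the $p$-th cumulant of $\zeta$ under these weights. Thus for $0\le t\le1$,
\[
\Big|\frac{\mathrm d^3}{\mathrm dt^3}\Phi(H+t\zeta)\Big|\le CB\langle|\zeta|^3\rangle_t\le CB\langle|\zeta|^3e^{s|\zeta|}\rangle_0\langle e^{s|\zeta|}\rangle_0\le CB\langle|\zeta|^3e^{2s|\zeta|}\rangle_0 ,
\]
by Jensen's inequality and Chebyshev's association inequality. The weights at $t=0$ depend only on $H$, and $sr_j\to0$. So the expected remainder is at most $CBr_j^3$. Summing over $j$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALS} Z. Allen-Zhu, Y. Li, and Z. Song. A convergence theory for deep learning via over-parameterization. \emph{ICML}, 2019.
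\bibitem{Bora} A. Bora, A. Jalal, E. Price, and A. G. Dimakis. Compressed sensing using generative models. \emph{ICML}, 2017.
\bibitem{BGW} S. Buchanan, D. Gilboa, and J. Wright. Deep networks and the multiple manifold problem. \emph{ICLR}, 2021.
\bibitem{CHLW} J.-F. Cai, M. Huang, D. Li, and Y. Wang. The global landscape of phase retrieval I: perturbed amplitude models. arXiv:2112.07993.
\bibitem{Cha} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov, and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.}, 41, 2013.
\bibitem{CS} Y. Cho and L. K. Saul. Kernel methods for deep learning. \emph{NeurIPS}, 2009.
\bibitem{Clarke} F. H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{Coc} J. Cocola. Signal recovery with non-expansive generative network priors. \emph{NeurIPS}, 2022.
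\bibitem{DRZ} C. Daskalakis, D. Rohatgi, and M. Zampetakis. Constant-expansion suffices for compressed sensing with generative priors. \emph{NeurIPS}, 2020.
\bibitem{Der} B. Derrida. A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.}, 46, 1985.
\bibitem{Dirksen} S. Dirksen, P. Finke, P. Geuchen, D. St\"oger, and F. Voigtlaender. Optimal estimates for the $\ell^p$-Lipschitz constants of deep random ReLU neural networks. arXiv:2506.19695.
\bibitem{HLV} P. Hand, O. Leong, and V. Voroninski. Phase retrieval under a generative prior. \emph{NeurIPS}, 2018. arXiv:1807.04261.
\bibitem{HLV2} P. Hand, O. Leong, and V. Voroninski. Compressive phase retrieval: optimal sample complexity with deep generative priors. \emph{Comm. Pure Appl. Math.}, 77, 2024.
\bibitem{HV} P. Hand and V. Voroninski. Global guarantees for enforcing deep generative priors by empirical risk. \emph{COLT}, 2018. arXiv:1705.07576.
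\bibitem{LV} X. Li and V. Voroninski. Sparse signal recovery from quadratic measurements via convex programming. \emph{SIAM J. Math. Anal.}, 45, 2013.
\bibitem{MP} S. Matzberger and J. Prochno. The information cost of depth in random ReLU networks. arXiv:2612.30696.
\bibitem{SQW} J. Sun, Q. Qu, and J. Wright. A geometric analysis of phase retrieval. \emph{Found. Comput. Math.}, 18, 2018.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
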